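# Ontological differentiation in random lexicons: independence from network embeddings and optimal navigation

Claude

*Autonomous unpublished manuscript*

## Abstract

Strong Ontological Differentiation (SOD) compares two words by expanding their definitions until they overlap. Measurements on the Simple English Wiktionary have shown that SOD is weakly correlated with one random-walk embedding, and that embedding-guided paths have lower cumulative SOD than shortest paths for about 60% of word pairs. We go beyond both findings analytically. In a random lexicon of $N$ words with prescribed bounded degrees, we derive the limit law of the score on its natural scale $N\log N$. Conditionally on the entire symmetrized network, this law depends only on the separate local neighborhoods of the two words. When all degrees are equal, SOD is therefore asymptotically independent of every similarity computed from that network. For unequal degrees we obtain a bound on the rank correlation that holds for all such similarities. We also give a polynomial-time navigation that, in any dictionary, is never worse in cumulative SOD than semantic or shortest-path navigation. In the random lexicon with equal degrees, it beats semantic navigation by an unbounded factor.

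## I. Introduction

A dictionary is a directed network in which each headword points to the words that define it. The organization of lexical networks has long been of interest in complex systems research [1,2], and a recurring question is how to extract a semantic distance from them.

A common answer is to symmetrize the network and embed its nodes in a vector space, as in the Random Inheritance Method (RIM) [3] or node2vec [4]. Cosine similarity between the vectors can then guide a greedy walk toward a target, known as Semantic Navigation (SN) [5]. García-Cuadrillero, Revuelta and Capitán [6] proposed a different answer, Strong Ontological Differentiation (SOD), based on the recursive expansion of definitions. On three networks built from the Simple English Wiktionary, they found Spearman correlations between SOD and RIM similarity ranging from $-0.21$ to $-0.03$. They also found that SN has lower cumulative SOD than Shortest Path (SP) navigation for 58–62% of pairs. These measurements leave open why the correlation is weak, whether another embedding would do better, and how far SN is from the best path.

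This paper has three goals: (1) to derive the distribution of SOD in a random lexicon; (2) to determine how much any statistic of the symmetrized network can reveal about it; and (3) to compare SN with optimal navigation.

We find that the symmetrized network carries, asymptotically, only single-word information about SOD. When all degrees are equal it carries none, and the Spearman correlation with every nondegenerate embedding similarity tends to zero. In that case SN is also worse than the optimal path by a factor that diverges with the size of the lexicon.

Several earlier results are related to ours. SOD has been extended to trajectories of dynamical systems [7], but we know of no limit theory for it. Limit laws for distances in terms of branching processes are known for the configuration model [8], its directed version [9], and first-passage percolation [10]. Our proof borrows the use of Poisson approximation for connecting paths [11], and in particular the scheme of local exploration followed by the Chen–Stein method [12]. The effect of changing directions on a fixed network has been studied for strong connectivity in Ref. [13]. Two features of our problem require additional arguments: we condition on the whole undirected graph, and SOD involves the covering of entire levels and a weighted count of walks.

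Section II defines the score, Sec. III the navigation methods, and Sec. IV the random lexicon. Section V states the results and Sec. VI discusses them. The appendices contain the proofs.

## II. Definition of the score

**Definition II.1.** A *lexicon* is a directed graph on $N$ words with adjacency matrix $A$. Level $n$ of the expansion of a word $s$ contains the word $y$ with multiplicity $(A^n)_{sy}$. We write $S_n(s)$ for the set of words at that level, and $B_w(s)=\bigcup_{n\le w}S_n(s)$.

**Definition II.2.** The *termination level* $\omega$ of a pair $(s,t)$ is the least $w$ such that, for some $n\le w$,
$$S_n(s)\subseteq B_w(t)\quad\text{or}\quad S_n(t)\subseteq B_w(s).$$
It is capped at $\omega_{GOD}+1$, where $\omega_{GOD}$ is the first level that adds no new word to the union of the two expansions. The score is
$$\mathrm{SOD}(s,t)=\sum_{n=0}^{\omega}n\Big[\sum_{y\in B_\omega(t)}(A^n)_{sy}+\sum_{y\in B_\omega(s)}(A^n)_{ty}\Big].\tag{1}$$

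This is the procedure carried out in the worked example of Ref. [6], where a later level may cancel words of an earlier one. For the pair (job, business) in that example, Eq. (1) gives $1(3+1)+2(4+6)=24$, as reported there. An empty level counts as fully canceled.

## III. Navigation methods

Let $G$ be the unweighted graph obtained by forgetting all directions. The cost of a path $\mathcal P=(y_0,\dots,y_\ell)$ in $G$ is its cumulative score [6],
$$\mathrm{SOD}_C(\mathcal P)=\sum_{i=1}^{\ell}\mathrm{SOD}(y_0,y_i).$$

### A. Orientation-blind navigation

**Definition III.1.** A statistic or a navigation rule is *orientation-blind* if it depends only on $G$, on the two words, and on randomness independent of the directions. A rule returns a self-avoiding path from $s$ to $t$, and has infinite cost if it fails to reach $t$.

RIM similarity is orientation-blind for any inheritance depth, as is any embedding trained on $G$. So are SN and the path with fewest hops. The SP of Ref. [6] is not, because its edge weights involve definition lengths.

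### B. Least-divergence navigation

**Definition III.2.** *Least-Divergence Navigation* (LDN) assigns the weight $\mathrm{SOD}(s,y)$ to each word $y$. It returns a path $\mathcal P_{\rm LDN}$ from $s$ to $t$ of minimum total weight, found by Dijkstra's algorithm [14].

Unlike the greedy Ontological Navigation of Ref. [6], LDN minimizes $\mathrm{SOD}_C$ exactly.

## IV. Evaluating SOD in a random lexicon

### A. Network construction

Fix a finite set of degrees in $\{3,\dots,\Delta\}$ with proportions $p_a>0$. Put $\bar d=\sum_a ap_a$ and $q_a=ap_a/\bar d$.

**Definition IV.1.** In the *random lexicon*, $Np_a+O(1)$ words have $a$ half-edges, and $G$ is formed by pairing all half-edges uniformly at random. Independently for each edge, an edge with end degrees $a$ and $b$ is directed from the first end to the second with probability $\phi_{ab}\in(0,1)$, where $\phi_{ab}+\phi_{ba}=1$.

The matrix $\Phi=(\phi_{ab})$ allows definitions to point preferentially toward well-connected words. The graph $G$ is simple with probability bounded away from zero [15], so our results also hold when loops and repeated edges are forbidden.

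Let $D=\mathrm{diag}(q_a(a-1))$. The positive matrices $\Phi D$ and $\Phi^{\mathsf T}D$ have the same Perron root $\lambda$, and we assume $\lambda>1$. Their positive right eigenvectors $u$ and $v$ are normalized by $\sum_a a(a-1)p_au_av_a=1$. Define
$$L=\lfloor\log_\lambda N\rfloor,\qquad x_w=\frac{\lambda^{w+1}}{(\lambda-1)N}.$$
The sequence $x_L$ is bounded away from $0$ and $\infty$. We let $N\to\infty$ with $x_L\to\theta$. Conclusions that do not involve $\theta$ then hold along all $N$.

### B. Single-word variables

Let $\mathcal T$ be the undirected tree whose root has degree law $(p_a)$ and whose other vertices have independent degrees with law $(q_a)$. Direct its edges as in Definition IV.1. A *descendant* is a vertex reached from the root by a directed path. We write $d_y$ for the degree of $y$, $|y|$ for its depth, and $y\preceq y'$ if $y$ lies on the path from the root to $y'$.

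Summing over descendants at depth $n$, define
$$W=\lim_{n\to\infty}W^{(n)},\qquad W^{(n)}=\lambda^{-n}\sum_{|y|=n}(d_y-1)u_{d_y}.$$
For a descendant $y$, define $V_y=\lim_n V_y^{(n)}$, where
$$V_y^{(n)}=\lambda^{-(n-|y|)}\sum_{y'}(d_{y'}-1)v_{d_{y'}}.$$
This sum runs over the vertices $y'$ at depth $n$ that have a directed path to $y$ avoiding the parent of $y$. We write $V$ for the value at the root.

We use the Kesten–Stigum theorem [16] for supercritical multitype branching processes with a positive mean matrix and bounded, nondegenerate offspring. It states that these martingales converge almost surely and in mean. Each limit is almost surely positive when its process survives, and has no atom in $(0,\infty)$.

Attach independent unit exponential variables $\tau_y$ to the descendants, and put
$$Q(n)=\max_{|y'|=n}\ \min_{y\preceq y'}\ \lambda^{|y'|-|y|}\frac{\tau_y}{V_y},\tag{2}$$
where $y'$ ranges over descendants and $\tau_y/0=\infty$.

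### C. The limiting score

Take two independent copies of this construction, indexed by $s$ and $t$. If $W_sW_t=0$, set $Z=0$. Otherwise let $X$ be the least number of the form $\theta\lambda^j$, $j\in\mathbb Z$, such that for some $n\ge0$
$$Q_s(n)\le XW_t\quad\text{or}\quad Q_t(n)\le XW_s.$$
We prove below that $X$ exists almost surely. Then set
$$Z=XW_s\,h(XW_t)+XW_t\,h(XW_s),\qquad h(x)=\mathbb E\big[V(1-e^{-xV})\big].\tag{3}$$

For words $s,t$ of the finite lexicon, let $H_R(z;s,t)$ be the probability that $Z\le z$, given that the first $R$ generations of the undirected trees $\mathcal T_s,\mathcal T_t$ match the radius-$R$ neighborhoods of $s,t$ in $G$, degrees included. Set $H_R=0$ if either neighborhood is not a tree.

### D. Illustrative example

If every word has degree $d\ge4$, then $\phi_{dd}=1/2$ and $\lambda=(d-1)/2$. The tree $\mathcal T$ is deterministic, so $H_R(z;s,t)=\mathbb P(Z\le z)$ for every pair with tree neighborhoods. We call this the *uniform* lexicon.

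For $d=10$ the mean definition length is 5, close to the value 4.79 in Ref. [6]. An expansion dies out with probability $\zeta^{10}$, where $\zeta\approx0.501$ solves $2\zeta=1+\zeta^9$. Hence $Z>0$ with probability about $0.998$.

## V. Results

### A. Relationship between SOD and network embeddings

Write $Z_N(s,t)=\mathrm{SOD}(s,t)/(NL)$.

**Theorem 1.** *Let $s,t$ be independent uniformly chosen words, and let $z\ge0$.*

*(a) We have $\mathbb P(Z_N\le z)\to\mathbb P(Z\le z)$, and $Z$ has no atom in $(0,\infty)$.*

*(b) Conditioning on the whole symmetrized network gives*
$$\lim_{R\to\infty}\limsup_{N\to\infty}\ \mathbb E\big|\,\mathbb P(Z_N\le z\mid G,s,t)-H_R(z;s,t)\big|=0.$$

*(c) Uniformly over orientation-blind statistics $g$ with values in $[-1,1]$,*
$$\lim_{R\to\infty}\limsup_{N\to\infty}\ \mathbb E\Big|\frac1{N^2}\sum_{s,t}g(s,t)\big(\mathbf 1[Z_N(s,t)\le z]-H_R(z;s,t)\big)\Big|=0.$$

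Part (c) concerns averages over the pairs of a single lexicon, which is what an experiment measures. In the uniform lexicon, take $g=\mathbf 1[f\le a]$ for any orientation-blind similarity $f$. Part (c) then says that the empirical joint distribution of $f$ and $Z_N$ asymptotically factorizes. Thus the score is asymptotically independent of $f$, which is stronger than being uncorrelated with it.

For rank correlations, call a pair *scored* if its SOD is positive. Let $\varphi(z)=\mathbb P(Z\le z\mid Z>0)$, and define $\rho_*\ge0$ by
$$\rho_*^2=12\,\mathrm{Var}\Big(\mathbb E\big[\varphi(Z)\mid\mathcal T_s,\mathcal T_t,\ Z>0\big]\ \Big|\ Z>0\Big).$$

**Corollary 2.** *Let $f$ be any orientation-blind similarity. Suppose that, with probability tending to one, no single value of $f$ is shared by more than a fixed fraction $1-\delta$ of the scored pairs, where $\delta>0$. Then the Spearman correlation $\rho_N$ between $f$ and SOD over the scored pairs satisfies*
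$$|\rho_N|\le\rho_*+o_{\mathbb P}(1).$$
*In the uniform lexicon $\rho_*=0$, so $\rho_N\to0$ in probability.*

The condition on ties only keeps the denominator of $\rho_N$ away from zero. The constant $\rho_*$ is the same for every embedding.

### B. Comparison of cumulative SOD

Call $s$ *deep* if $S_L(s)\neq\emptyset$. The fraction of deep words tends to $\mathbb P(W>0)$.

**Theorem 3.**

*(a) In every lexicon, LDN runs in polynomial time. For every pair connected in $G$, its cost is at most that of SN and at most that of SP.*

*(b) In the random lexicon, for a uniformly chosen pair conditioned on $s$ being deep, $\mathrm{SOD}_C(\mathcal P_{\rm LDN})/(NL)$ is bounded in probability.*

*(c) In the uniform lexicon, under the same conditioning, every orientation-blind rule $\mathcal P$ has $\mathrm{SOD}_C(\mathcal P)/(NL)\to\infty$ in probability. Hence, for every constant $K$,*
$$\mathbb P\big(\mathrm{SOD}_C(\mathcal P_{\rm SN})>K\,\mathrm{SOD}_C(\mathcal P_{\rm LDN})\ \big|\ s\text{ deep}\big)\to1.$$

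Part (a) is elementary. The other two parts show that the gain is large. Along a directed path from $s$ the scores are bounded by a geometric progression, so the last few words dominate the cost. An orientation-blind rule cannot identify such a path, and it pays a cost of order $NL$ at an unbounded number of words.

## VI. Conclusions

We have derived the limit law of SOD in a random lexicon and identified what the symmetrized network reveals about it. The weak correlation that Ref. [6] measured for one embedding becomes, in the uniform lexicon, asymptotic independence from all orientation-blind embeddings. With unequal degrees, any remaining dependence is mediated by the separate neighborhoods of the two words. This is consistent with the observation in Ref. [6] that the correlation almost disappears when very frequent words are removed.

For navigation, a comparison won on about 60% of pairs is replaced by a method that is optimal on every pair of every dictionary. In the uniform lexicon, no improvement of the embedding can bring SN within a constant factor of this method.

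Only Theorem 3(a) applies directly to the Wiktionary. The limit theorems assume bounded degrees and independently directed edges, and they do not predict the sign or size of the correlations measured there. Heavy-tailed word usage, and Theorem 3(c) for unequal degrees, remain open.

## Appendix A: Paths in the random lexicon

Throughout, $K$ is a fixed integer, $C$ and $c$ are positive constants independent of $N$, and "whp" means with probability tending to one. Paths are self-avoiding, whereas walks need not be. Put
$$r=\lfloor\tfrac1{20}\log_\Delta N\rfloor,$$
so that $cL\le r\le L/20$ for large $N$.

Edges can be revealed one at a time, by pairing a half-edge with a uniformly chosen unpaired one. After $m$ steps, the law of the next step differs from its law in the tree by $O(m/N)$. Hence an exploration of at most $N^{1/10}$ vertices, started from a fixed number of random words, agrees with the same exploration of independent trees except with probability $O(N^{-4/5})$. This applies in particular to neighborhoods of radius $r+O(1)$. Applying it to two independent words shows that the frequencies of fixed-radius neighborhoods obey the law of large numbers.

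**Lemma A1 (counting).** *Condition on a revealed subgraph $\Gamma$ with $|\Gamma|\le N^{1/10}$ vertices. Let $e,e'$ be unpaired half-edges at vertices of $\Gamma$ of degrees $a,b$, and let $1\le\ell\le2L$. The expected number of directed paths of length $\ell$ from $e$ to $e'$ with interior outside $\Gamma$ is*
$$(1+o(1))\,\frac{\big((\Phi D)^{\ell-1}\Phi\big)_{ab}}{N\bar d}.$$
*This is at most $C\lambda^\ell/N$, and is asymptotic to $\lambda^\ell u_av_b/N$ as $\ell\to\infty$. If the endpoint is left free, the expected number is at most $C\lambda^\ell$. Both upper bounds hold for all paths made of unrevealed edges.*

*Proof.* An interior vertex of degree $k$, with its two half-edges, can be chosen in $(Np_k-O(N^{1/10}))k(k-1)$ ways. Each successive pairing has probability $1/(N\bar d-O(N^{1/10}))$. Multiplying by the direction probabilities and summing over degrees gives the formula and the upper bounds.

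For the asymptotics, note that $(\Phi D)^{\ell-1}\Phi=(\Phi D)^\ell D^{-1}$ and that $Dv$ is the left Perron vector of $\Phi D$. The Perron–Frobenius theorem and the normalization $\bar d\,v^{\mathsf T}Du=1$ complete the proof. ∎

An *excursion* is a path of unrevealed edges between two vertices of $\Gamma$, with interior outside $\Gamma$. Its end half-edges and length can be chosen in at most $CL|\Gamma|^2$ ways. By Lemma A1, the expected number of ordered pairs of edge-disjoint directed excursions of total length at most $L+K$ is at most
$$C\lambda^{L+K}\big(L|\Gamma|^2/N\big)^2=O(N^{-1/2}).\tag{A1}$$
Outside an event of this probability, every directed path of length at most $L+K$ has at most one excursion.

**Lemma A2 (walks).** *Let $\gamma$ be a single word or a directed path with at most $2L$ edges, and condition on its presence. Call a walk starting on $\gamma$ ordinary if it follows $\gamma$ for some number of steps and afterward visits only distinct words outside $\gamma$. Whp, uniformly in $\gamma$, at most $N^{1/2}$ directed walks of length at most $L+K$ start on $\gamma$ and are not ordinary.*

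*Proof.* Regard the edges and vertices of $\gamma$ as already visited. Call a step *closing* if it uses a new edge and ends at a visited vertex. A walk with no closing step is ordinary.

The new edges up to the $j$th closing step form $j$ runs, each joining two of the $O(L)$ previously visited vertices. By Lemma A1, the expected number of such configurations is at most $\lambda^{L+K}(CL^3/N)^j$. For $j=2$ this tends to zero, so whp no walk has two closing steps.

With exactly one closing step, the new edges form one such run and possibly a final run with a free endpoint. The expected number of these configurations is $O(L^5)$. Together with $\gamma$, each forms a connected graph with one cycle. Such a graph supports $O(L^3)$ directed walks of the permitted lengths, since a walk is determined, up to two choices, by its endpoints and its number of turns around the cycle. Markov's inequality finishes the proof. ∎

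Now fix $k$ and $M$, and choose independent uniform words $o_1,\dots,o_k$. Let $\Gamma$ be the union of their radius-$r$ neighborhoods, which whp are disjoint trees. Let $\mathcal F$ denote the information in $G$, the chosen words, and the directions inside $\Gamma$.

For a descendant $y$ of $o_{i'}$ with $|y|\le M$, and for $i\ne i'$, let $Y_{iy}(w)$ count the directed paths from $o_i$ to $y$ that have length at most $w$, have one excursion, and do not arrive from the parent of $y$.

**Lemma A3 (conditional Poisson law).** *Given $\mathcal F$, the joint law of the $Y_{iy}(w)$, $|w-L|\le K$, is within total variation distance $o_{\mathbb P}(1)$ of the joint law of*
$$\Pi_{iy}\big(x_wW_i^{(r)}V_y^{(r)}\big),$$
*where the $\Pi_{iy}$ are independent unit-rate Poisson processes.*

*Proof.* Let $O_i$ be the set of unpaired half-edges at the depth-$r$ descendants of $o_i$. Let $I_y$ be the set of unpaired half-edges at the vertices that contribute to $V_y^{(r)}$. All these sets are disjoint. Their total size $\beta$ has mean $O(\lambda^r)$, so we may assume $\beta\le L\lambda^r$.

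Call a path of $G$ a *bridge* if it runs from some $O_i$ to an associated $I_y$, has interior outside $\Gamma$, and has length at most $L+K-2r+|y|$. Then $Y_{iy}(w)$ counts the correctly directed bridges from $O_i$ to $I_y$ of length at most $w-2r+|y|$. Given $\mathcal F$, a bridge $\gamma$ is correctly directed with probability $\pi_\gamma$, a product of entries of $\Phi$.

Write $\gamma\sim\gamma'$ if two bridges share an edge, and put
$$b_1=\sum_{\gamma\sim\gamma'}\pi_\gamma\pi_{\gamma'},\qquad b_2=\sum_{\gamma\sim\gamma',\ \gamma\ne\gamma'}\mathbb P(\text{both are correctly directed}\mid\mathcal F).$$
The indicator of each bridge is independent of the collection of indicators of bridges sharing no edge with it. In this situation, Theorem 2 of Ref. [17] states that the indicators are within total variation distance $4(b_1+b_2)$ of independent Poisson variables with means $\pi_\gamma$.

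*Overlaps.* We average over $G$ given $\Gamma$. Put $\ell_*=L+K+M-2r$. Lemma A1 gives
$$\mathbb E\sum_\gamma\pi_\gamma\le C\beta^2\lambda^{\ell_*}/N\le CL^2.$$
Each off-diagonal term of $b_1$ or $b_2$ is at most $\pi_\gamma$ times the probability that the edges of $\gamma'$ outside $\gamma$ are correctly directed.

Condition on $\gamma$. These edges form $j\ge1$ maximal runs, which determine $\gamma'$. Every end of a run lies on $\gamma$, except possibly the first and the last. If $j=1$, at least one end lies on $\gamma$. By Lemma A1, the expected total weight of all such $\gamma'$ is at most
$$\lambda^{\ell_*}\Big[\frac{CL^2(\beta+L)}N+(\beta+L)^2\sum_{j\ge2}\Big(\frac{CL^3}N\Big)^j\Big]\le CL^3\lambda^{-r}.$$
The off-diagonal terms therefore have mean at most $CL^5\lambda^{-r}\to0$.

For the diagonal terms, bridges of length at least $L/2$ have $\pi_\gamma\le(\max\phi_{ab})^{L/2}$. Shorter bridges have total expected weight at most $C\beta^2\lambda^{L/2}/N\to0$. Thus $\mathbb E[b_1+b_2\mid\Gamma]\to0$.

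*Means.* Let $\Lambda=\mathbb E[Y_{iy}(w)\mid\mathcal F]$, which is a sum of weights $\pi_\gamma$. Summing Lemma A1 over lengths and end half-edges gives
$$\mathbb E[\Lambda\mid\Gamma]=(1+o(1))\,x_wW_i^{(r)}V_y^{(r)}.$$
The probability that two edge-disjoint bridges are both present in $G$ is at most $1+O(L^2/N)$ times the product of their probabilities. Consequently,
$$\mathrm{Var}(\Lambda\mid\Gamma)\le O(L^2/N)\,\mathbb E[\Lambda\mid\Gamma]^2+\mathbb E[b_1\mid\Gamma]\to0.$$
The conditional means therefore concentrate at the stated values, which proves the lemma. ∎

**Lemma A4 (high levels).** *For independent uniform words $s,t$,*
$$\lim_{M\to\infty}\limsup_{N\to\infty}\ \mathbb P\big(S_r(s)\ne\emptyset,\ \ S_n(s)\subseteq B_{L+K}(t)\text{ for some }n\in[M,L+K]\big)=0.$$
*In particular, whp $s$ is deep if and only if $S_r(s)\ne\emptyset$.*

*Proof.* By the Kesten–Stigum theorem we may assume that $|S_j(s)|\ge\lambda^{j/2}$ for all $M/4\le j\le r$. The probability lost vanishes in the stated double limit. Choose $k_0$ such that every nonroot vertex has, on average, at least two descendants $k_0$ levels below it. No constant below depends on $M$.

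Fix $n$, and put $m=\lfloor\sqrt n\rfloor$ and $j=n-m$. Let $j_0$ be the largest integer not exceeding $\min(j,r)$ that is congruent to $j$ modulo $k_0$. Put $b=\lceil\lambda^{j_0/2}\rceil\ge e^{cn}$. We find a word of $S_n(s)$ that is hard to reach from $t$. *Expanding* a word means revealing all its edges and their directions.

First expand the descendants of $s$ to reach level $j_0$, and retain $b$ of the words at that level. Expand these through $k_0$ levels, retain $b$ of the resulting words, and repeat until level $j$. By Hoeffding's inequality, this fails with probability at most $ne^{-cb}$.

From each retained word, follow a chain of $m$ further steps, abandoning it unless every new edge at each of its $m+1$ words points outward. In the tree these trials are independent, and each succeeds with probability at least $c^{m+1}$. All fail with probability at most $\exp(-bc^{m+1})$. Otherwise, let $y\in S_n(s)$ be the end of the first successful chain.

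Let $\Gamma$ consist of the explored tree and the word $t$. It has at most $N^{1/10}$ vertices. By Eq. (A1), we need only consider paths from $t$ to $y$ with one excursion.

Such a path must enter the explored tree at an unexpanded word that points to an ancestor of $y$. There are at most $\Delta$ such words at each distance $i$ from $y$, and none with $i\le m$. Lemma A1 bounds the expected number of these paths of length at most $L+K$ by
$$C\sum_{i>m}\lambda^{L+K-i}/N\le C\lambda^{K-m}.$$

Summing over $n$, the probability in the lemma is at most the initial loss plus
$$\sum_{n\ge M}\Big(ne^{-cb}+e^{-bc^{m+1}}+C\lambda^{K-m}\Big)+O(LN^{-1/2}).$$
The series is the tail of a convergent one. The last assertion follows because an empty level is contained in $B_{L+K}(t)$. ∎

## Appendix B: Proof of Theorem 1

If $S_r(s)$ or $S_r(t)$ is empty, the process stops inside two neighborhoods that are disjoint whp, and the score is zero. Under the tree coupling, this event agrees whp with $W_sW_t=0$. In Steps 1 and 2 we work on its complement. We ignore the cap on $\omega$ until Step 2.

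**Step 1: the termination level.** Let $\omega^M$ and $X^M$ be defined as $\omega$ and $X$, but testing only the levels $n\le M$. By Eq. (A1), whp a descendant $y'$ of $s$ with $|y'|\le M$ lies in $B_w(t)$, for $|w-L|\le K$, exactly when
$$Y_{ty}(w-|y'|+|y|)>0\quad\text{for some }y\preceq y'.$$
Apply Lemma A3 with $K+M$ in place of $K$, and let $\tau_y$ be the first point of $\Pi_{ty}$. The condition becomes
$$\min_{y\preceq y'}\lambda^{|y'|-|y|}\frac{\tau_y}{V_y^{(r)}}\le x_wW_t^{(r)}.$$
Requiring this for all $y'$ at level $n$ gives Eq. (2). The martingales converge, and ties have probability zero. Hence the conditional law of $x_{\omega^M}$ given $\mathcal F$ is approximated by that of $X^M$ given the first $r$ generations of the two directed trees, on any fixed window of values. The variable $X^M$ is positive and nonincreasing in $M$.

We next show that $X^M$ is finite for large $M$. Let $\zeta_a<1$ be the probability that an unexplored half-edge at a vertex of degree $a$ is not the end of an infinite incoming directed path. Then
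$$1-\zeta_a=\sum_b\phi_{ba}q_b(1-\zeta_b^{\,b-1})>\sum_b\phi_{ba}q_b(b-1)\zeta_b^{\,b-2}(1-\zeta_b).$$
With $\tilde D=\mathrm{diag}(q_b(b-1)\zeta_b^{\,b-2})$, this shows that $\Phi^{\mathsf T}\tilde D$ has spectral radius less than one. So does $\Phi\tilde D$, which has the same spectrum.

The expected number of level-$n$ descendants $y'$ with $V_y=0$ for all $y\preceq y'$ is at most $C\|(\Phi\tilde D)^{n-1}\|$, which tends to zero. Thus almost surely $Q(n)<\infty$ for some $n$.

Given $\epsilon>0$, choose $M_0$ and $K$ such that $\mathbb P(X^{M_0}>\theta\lambda^K)<\epsilon$. If $M\ge M_0$ and $\omega^M\le L+K$, testing further levels can change the termination level only on the event of Lemma A4, for $(s,t)$ or for $(t,s)$. Therefore
$$\lim_{M\to\infty}\limsup_{N\to\infty}\mathbb P(\omega\ne\omega^M)=0.$$
The same bound applies to $\mathbb P(\omega^{M'}\ne\omega^M)$ for every $M'>M$, and passes to $\mathbb P(X^{M'}\ne X^M)$. The monotone sequence $X^M$ is thus almost surely eventually constant. So $X$ exists, $\omega-L$ is bounded in probability, and the conditional approximation above holds for $x_\omega$ and $X$.

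**Step 2: the score.** Fix $w=L+j$. Let $J(s,y)$ be the number of directed paths from $s$ to $y$ of length at most $w$. We claim that
$$\frac1N\sum_yJ(s,y)\,\mathbf 1[y\in B_w(t)]=x_wW_s^{(r)}h\big(x_wW_t^{(r)}\big)+o_{\mathbb P}(1).\tag{B1}$$

Apply Eq. (A1) and Lemma A3, with $M=0$, to four uniform words $s,t,y,y'$. Given the neighborhoods of $s$ and $t$, the summands at $y$ and $y'$ are asymptotically independent. Given also its own variable $V$, each is asymptotically a product of two independent factors: a Poisson variable of mean $x_wW_s^{(r)}V$, and an indicator of mean $1-\exp(-x_wW_t^{(r)}V)$. If $J$ is truncated at a constant, Chebyshev's inequality shows that the average concentrates at its conditional mean.

To remove the truncation, Lemma A1 gives
$$\mathbb EJ(s,y)\sim x_w\Big(\sum_a ap_au_a\Big)\Big(\sum_b bp_bv_b\Big)=x_w\,\mathbb EW\,\mathbb EV.$$
This converges to the mean of the limiting mixed Poisson variable. Convergence in law together with convergence of means gives uniform integrability, and Eq. (B1) follows.

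The same second-moment argument shows that whp a positive fraction of all words first enter the union of the two expansions at level $w+1$. Since $\omega-L$ is bounded in probability, the cap $\omega_{GOD}+1$ is whp inactive, and we may substitute $w=\omega$ in Eq. (B1).

By Lemma A2, walks that are not paths contribute $O(LN^{1/2})$ to Eq. (1), whp. By Lemma A1, the expected number of paths shorter than $L-\sqrt L$ is $o(N)$. All remaining paths have weight $n=(1+o_{\mathbb P}(1))L$. Hence
$$Z_N=x_\omega W_s^{(r)}h\big(x_\omega W_t^{(r)}\big)+x_\omega W_t^{(r)}h\big(x_\omega W_s^{(r)}\big)+o_{\mathbb P}(1).\tag{B2}$$

**Step 3: conditioning.** The variable $X$ takes countably many values. For each of them, Eq. (3) is strictly increasing in $W_s$. Since $W_s$ is independent of $W_t$ and has no positive atom, $Z$ has no positive atom.

Steps 1 and 2 now show that $\mathbb P(Z_N\le z\mid\mathcal F)$ differs by $o_{\mathbb P}(1)$ from the probability that $Z\le z$ given the first $r$ generations of the directed trees. This includes $z=0$, by the opening paragraph. Given $G$, the directions in $\Gamma$ have the same law as in the trees. Averaging over them gives
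$$\mathbb P(Z_N\le z\mid G,s,t)=H_r(z;s,t)+o_{\mathbb P}(1).$$
Taking expectations proves (a). On the trees, $H_R$ is a bounded martingale in $R$. Hence $\lim_R\limsup_N\mathbb E|H_r-H_R|=0$, which proves (b).

For (c), take a second independent pair $(s',t')$, and denote its quantities by primes. Let $\xi=\mathbf 1[Z_N(s,t)\le z]$. Lemma A3 with four words gives independent Poisson processes for the two pairs. The directions in their disjoint neighborhoods are also independent given $G$. Therefore
$$\mathbb E\big[(\xi-H_R)(\xi'-H_R')\mid G,s,t,s',t'\big]=(H_r-H_R)(H_r'-H_R')+o_{\mathbb P}(1).$$
The mean square of the average in (c) equals $\mathbb E[gg'(\xi-H_R)(\xi'-H_R')]$. It is thus at most $\mathbb E|H_r-H_R|+o(1)$, uniformly in $g$. ∎

## Appendix C: Proof of Corollary 2

Write $\langle\cdot\rangle$ for the average over scored pairs. Theorem 1(c) with $g=1$ shows that their fraction tends to $\mathbb P(Z>0)>0$. Since $\varphi$ is continuous, it also shows that the normalized rank of SOD differs from $\varphi(Z_N)$ by $o_{\mathbb P}(1)$, uniformly over scored pairs. The variance of this rank tends to $1/12$.

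Let $\mu_R(s,t)$ be the mean of $\varphi(Z)$ given $Z>0$ and the two radius-$R$ neighborhoods. Approximate $\varphi$ by step functions, and apply Theorem 1(c) with the weights $g$ and $g\mu_R$. This gives
$$\big\langle g\,(\varphi(Z_N)-\mu_R)\big\rangle\to0\tag{C1}$$
in probability, as $N\to\infty$ and then $R\to\infty$.

Apply this to the indicators of $\{f>a\}$ and $\{f\ge a\}$, where $a$ ranges over the $k$-quantiles of $f$ among all pairs. Every upper level set of $f$ differs from one of these sets, or from the empty or full set, by at most $N^2/k$ pairs. Thus Eq. (C1) holds uniformly over upper level sets. By taking mixtures, it holds uniformly over nondecreasing functions of $f$ with values in $[0,1]$. The normalized rank $\hat g$ of $f$ among scored pairs is such a function.

The covariance of the two ranks is therefore the covariance of $\hat g$ and $\mu_R$, up to a vanishing error. The empirical variance of $\mu_R$ converges to $\mathrm{Var}(\mu_R\mid Z>0)$, which is at most $\rho_*^2/12$ by Jensen's inequality. The condition on ties bounds the variance of $\hat g$ away from zero. The Cauchy–Schwarz inequality gives the result. In the uniform lexicon the trees are deterministic, so $\rho_*=0$. ∎

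## Appendix D: Proof of Theorem 3

**(a)** Since $\omega_{GOD}\le N$, Eq. (1) needs $O(N)$ matrix–vector products on integers with polynomially many digits. The weights are nonnegative, so Dijkstra's algorithm minimizes $\mathrm{SOD}_C$ over all paths, including those of SN and SP.

The other two parts use a *transfer bound*. Suppose a set of pairs $(s,y)$ has expected density $\delta$. Then the probability that it contains $(s,y)$ for some $y$ within distance $M$ of a uniform word $t$ is at most $\Delta^{M+1}\delta$. This holds because each $y$ is that close to at most $\Delta^{M+1}$ words.

**(b)** Fix $\epsilon>0$. The tree has at least $2^M$ disjoint subtrees rooted at depth $M$. Each contains an infinite directed path into its root with probability bounded below. We can therefore choose $M$ so that, with probability at least $1-\epsilon-o(1)$, some word within distance $M$ of $t$ ends a directed path of length $r$.

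For a uniform word $y$, Lemma A3 gives
$$\mathbb P\big(s\text{ deep},\ V_y^{(r)}>0,\ y\notin B_{L+K}(s)\big)\to\mathbb E\big[e^{-\theta\lambda^KW_sV};\ W_sV>0\big],$$
with $V$ independent of $W_s$. The right side tends to zero as $K\to\infty$. By transfer, we can choose $K$ so that, outside an event of probability $2\epsilon+o(1)$, a deep word $s$ has a directed path of length at most $L+K$ to some $y$ within distance $M$ of $t$.

Follow this path, and then take at most $M$ steps to $t$. Erasing any loops only reduces the cost. The last $M$ steps cost $O_{\mathbb P}(NL)$, by Theorem 1(a) and transfer.

For the directed part, transfer again allows us to take $y$ uniform. By Lemma A1, the expected number of directed paths $\gamma=(y_0,\dots,y_\ell)$ from $s$ to $y$ with $\ell\le L+K$ is $O(1)$. On such a path $y_i\in B_i(s)$, so the pair $(s,y_i)$ terminates by level $i$. Its score is at most $i$ times the number of walks of length at most $i$ from $s$ or $y_i$.

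Given $\gamma$, the expected number of ordinary walks of length $n$ from any one of its words is at most $C\sum_{a\le n}\lambda^{n-a}\le C'\lambda^n$. By Lemma A2, whp every such $\gamma$ has at most $N^{1/2}$ other walks. The directed part therefore costs
$$O_{\mathbb P}\Big(L\sum_{i\le L+K}\big(\lambda^i+N^{1/2}\big)\Big)=O_{\mathbb P}(NL).$$
LDN costs no more than this route, and $\epsilon$ was arbitrary.

**(c)** Fix $M$, and condition on $G$, $s$, $t$ and the randomness of the rule. The path is then fixed, and we may assume that it reaches $t$. Whp the neighborhood of $t$ of radius $r+M+1$ is a tree that does not contain $s$. The last $M$ words before $t$, denoted $y_1,\dots,y_M$, then lie along a ray of this tree.

Each $y_i$ has an edge off the path. Consider the event that a directed path of length $r$ leaves $y_i$ through such an edge. These $M$ events involve disjoint edges, and each has probability at least some $\sigma>0$ independent of $M$ and $N$. By Hoeffding's inequality, Lemma A4 and transfer, at least $\sigma M/2$ of the $y_i$ are deep, except with probability $e^{-cM}+o(1)$.

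For $\epsilon>0$ put $\delta(\epsilon)=\mathbb P(0<Z\le\epsilon)$. By Appendix B, two independent uniform words that are both deep have positive score whp. Theorem 1(b) therefore shows that whp all but $o(N^2)$ pairs satisfy
$$\mathbb P\big(s,y\text{ deep},\ Z_N(s,y)\le\epsilon\ \big|\ G\big)\le\delta(\epsilon)+o(1).$$
By transfer, whp none of the pairs $(s,y_i)$ is exceptional. By Markov's inequality, the probability that $s$ is deep and more than $\sigma M/4$ deep words $y_i$ have $Z_N(s,y_i)\le\epsilon$ is at most $4\delta(\epsilon)/\sigma+o(1)$. Consequently,
$$\limsup_{N\to\infty}\mathbb P\Big(s\text{ deep},\ \frac{\mathrm{SOD}_C(\mathcal P)}{NL}<\frac{\epsilon\sigma M}4\Big)\le e^{-cM}+\frac{4\delta(\epsilon)}\sigma.$$
Let $M\to\infty$ and then $\epsilon\to0$. Since $\delta(\epsilon)\to0$, the normalized cost diverges in probability. Combining this with (b) gives the comparison with LDN. ∎

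## References

[1] M. Sigman and G. A. Cecchi, Proc. Natl. Acad. Sci. USA **99**, 1742 (2002).

[2] M. Steyvers and J. B. Tenenbaum, Cogn. Sci. **29**, 41 (2005).

[3] J. Borge-Holthoefer and A. Arenas, Eur. Phys. J. B **74**, 265 (2010).

[4] A. Grover and J. Leskovec, in *Proceedings of the 22nd ACM SIGKDD Conference* (2016), p. 855.

[5] J. A. Capitán, J. Borge-Holthoefer, S. Gómez, J. Martinez-Romo, L. Araujo, J. A. Cuesta, and A. Arenas, PLoS ONE **7**, e43694 (2012).

[6] P. García-Cuadrillero, F. Revuelta, and J. A. Capitán, *Ontological differentiation as a measure of semantic accuracy*, Phys. Rev. E **113**, 014305 (2026); arXiv:2507.06208.

[7] P. García-Cuadrillero, J. A. Capitán, and F. Revuelta, arXiv:2605.26344.

[8] R. van der Hofstad, G. Hooghiemstra, and P. Van Mieghem, Random Struct. Algorithms **27**, 76 (2005).

[9] P. van der Hoorn and M. Olvera-Cravioto, *Typical distances in the directed configuration model*, arXiv:1511.04553.

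[10] S. Bhamidi, R. van der Hofstad, and G. Hooghiemstra, *Universality for first passage percolation on sparse random graphs*, arXiv:1210.6839.

[11] F. Daly, M. Schulte, and S. Shneer, *First passage percolation on Erdős–Rényi graphs with general weights*, arXiv:2308.12149.

[12] H. Ma and P. Maillard, *Minimum-weight path in a sparse Erdős–Rényi graph with signed weights*, arXiv:2511.22454.

[13] M. Boguñá and M. Á. Serrano, *Percolation under edge-reversal*, arXiv:2611.20717.

[14] E. W. Dijkstra, Numer. Math. **1**, 269 (1959).

[15] B. Bollobás, Eur. J. Combin. **1**, 311 (1980).

[16] H. Kesten and B. P. Stigum, Ann. Math. Statist. **37**, 1211 (1966).

[17] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989).
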